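\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\eqT}{\equiv_{\mathrm{T}}}
\newcommand{\claim}[1]{\par\medskip\noindent{\em Claim #1.}}
\newcommand{\claimproof}{\par\smallskip\noindent{\em Proof.} }
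\newcommand{\claimqed}{\hfill\quad$\triangle$\par\medskip}

\title{The Turing degrees of ranked proper sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every computable ordinal $\alpha>0$ we determine which Turing degrees contain a sequence of Cantor-Bendixson rank $\alpha$ that is Martin-L\"of random for a computable measure: they are exactly the Martin-L\"of random degrees that contain some sequence of rank at most $\alpha$. We also determine exactly when the measure can be given a countable, rank-faithful support. This extends a theorem of H\"olzl and Porter from the $\Delta^0_2$ random degrees to all degrees for which it is true, and answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

A sequence is called \emph{proper} if it is Martin-L\"of random with respect to some computable measure on $\cs$. By a theorem of Levin~\cite{ZL70} and Kautz~\cite{Kau91}, every non-computable proper sequence has \emph{random degree}, meaning that it is Turing equivalent to a sequence that is random for the Lebesgue measure. In other respects proper sequences may look far from random. In particular they can belong to countable $\Pi^0_1$ classes, and so can have a Cantor-Bendixson rank. Examples of rank $1$ and rank $2$ were given by Bienvenu and Porter~\cite{BP12} and by Porter~\cite{Por15}.

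H\"olzl and Porter~\cite{HP19} proved that every $\Delta^0_2$ random degree contains a proper sequence of every computable rank $\alpha>0$. Their measures are countably supported, and the support is \emph{rank-faithful}: none of its points has a smaller rank in another $\Pi^0_1$ class. Their construction splits a $\Delta^0_2$ random sequence into columns and uses a computable approximation of each column. Ranked sequences, however, occur at all heights of the hyperarithmetical hierarchy~\cite{CCSSW86}. This leaves two questions:
\begin{itemize}
\item[--] For which degrees and ordinals does the conclusion of the theorem of H\"olzl and Porter hold?
\item[--] If rank-faithfulness is not required, which degrees contain a proper sequence of a given rank?
\end{itemize}

We answer both questions completely. Write $\rk(X)$ for the least rank of $X$ in a $\Pi^0_1$ class and $\rk'(X)$ for its least rank in a $\Pi^0_1(\emptyset')$ class. Our main result is as follows.

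\begin{theorem}\label{thm-main}
Let $\mathbf r$ be a Turing degree, let $\beta$ be a computable ordinal, and let $\alpha=1+\beta$. The following are equivalent.
\begin{itemize}
\item[(a)] There are a countably supported computable measure $\mu$ and an $R\in\mathbf r$ such that
\begin{itemize}
\item[(i)] $R$ is $\mu$-random,
\item[(ii)] $\rk(R)=\alpha$, and
\item[(iii)] $\mu$ has rank-faithful support.
\end{itemize}
\item[(b)] The degree $\mathbf r$ is random and contains a sequence $B$ with $\rk'(B)\leq\beta$.
\end{itemize}
In {\rm(a)} one can also require the support of $\mu$ to be a countable $\Pi^0_1$ class all of whose members are $\mu$-random.
\end{theorem}

Since $\rk'(B)=0$ holds exactly when $B$ is $\Delta^0_2$, the theorem of H\"olzl and Porter is the case $\rk'(B)=0$ of the implication (b)$\Rightarrow$(a). Our proof does not use their theorem. The second question has the following answer.

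\begin{theorem}\label{thm-proper}
Let $\mathbf r$ be a Turing degree and let $\alpha>0$ be a computable ordinal. The following are equivalent.
\begin{itemize}
\item[(a)] The degree $\mathbf r$ contains a sequence of rank $\alpha$ that is random for a computable measure with countable support.
\item[(b)] The degree $\mathbf r$ contains a proper sequence of rank $\alpha$.
\item[(c)] The degree $\mathbf r$ is random and contains a sequence of rank at most $\alpha$.
\end{itemize}
For infinite $\alpha$, these are also equivalent to the conditions of Theorem~\ref{thm-main}.
\end{theorem}

Thus every rank that occurs in a random degree is attained there by a proper sequence, and so is every larger computable ordinal. Downey, Wu, and Yang~\cite{DWY15} showed that every non-zero $\Delta^0_2$ degree contains sequences of all non-zero computable ranks. For arbitrary degrees, upward closure of the set of ranks fails, since Downey~\cite{Dow91} built a non-zero degree all of whose members have rank $1$.

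Let $\kappa$ be $0$ or a computable limit ordinal, and let $n\in\omega$. Cenzer and Remmel~\cite{CR98} showed that each degree between $\mathbf 0^{(\kappa+2n+1)}$ and $\mathbf 0^{(\kappa+2n+2)}$ contains a sequence of rank $\kappa+n+1$. H\"olzl and Porter~\cite[Section~5]{HP19} asked whether this sequence can be taken to be proper. It can.

\begin{corollary}\label{cor-question}
For such $\kappa$ and $n$, every degree $\mathbf a$ with $\mathbf 0^{(\kappa+2n+1)}\leq\mathbf a\leq\mathbf 0^{(\kappa+2n+2)}$ contains a sequence of rank $\kappa+n+1$ that is random for a computable measure with countable support. The support can be made rank-faithful if and only if $\kappa>0$ or $\mathbf a=\mathbf 0^{(2n+1)}$.
\end{corollary}

Section~\ref{sec-background} collects the background. Section~\ref{sec-special} treats two special cases, which supply all the measures that we need. The general theorems are proved in Section~\ref{sec-proof}.

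\section{Background}\label{sec-background}

\subsection{Notation}

We write $\preceq$ for the initial segment relation, and $\sigma\prec X$ if $\sigma$ is a proper initial segment of $X$. The set of infinite extensions of a string $\sigma$ is $\cyl\sigma$, and $\cyl W=\bigcup_{\sigma\in W}\cyl\sigma$. For $\P\subseteq\cs$ let $\sigma\P=\{\sigma X\colon X\in\P\}$. We fix an effective list $(\Q_e)_{e\in\omega}$ of all $\Pi^0_1$ classes. Images and preimages of $\Pi^0_1(Y)$ classes under total $Y$-computable maps from $\cs$ to $\cs$ are uniformly $\Pi^0_1(Y)$.

The \emph{trace functional} of a computable list $(\sigma_k)_{k\in\omega}$ of strings is the total Turing functional $\Gamma$ given by
\[
\Gamma(X)(k)=1\iff\sigma_k\prec X .
\]

\subsection{Randomness with respect to a computable measure}

Throughout, ``random'' means Martin-L\"of random, and refers to the Lebesgue measure $\lambda$ if no measure is named. The set of $\mu$-random sequences is $\MLR_\mu$. It is contained in the \emph{support} of $\mu$, the set of all $X$ with $\mu(\cyl{X\uh n})>0$ for every $n$. Every random sequence lies in a $\Pi^0_1$ class consisting of random sequences. A random sequence lies in only finitely many members of a uniformly effectively open sequence $(\G_n)_{n\in\omega}$ with $\lambda(\G_n)\leq2^{-n}$.

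A total Turing functional $\Gamma$ induces the computable measure $\lambda_\Gamma=\lambda\circ\Gamma^{-1}$, whose support is the $\Pi^0_1$ class $\Gamma(\cs)$. Besides the Levin-Kautz theorem, we use two facts.
\begin{itemize}
\item[--] For total $\Gamma$ we have $\Gamma(\MLR_\lambda)=\MLR_{\lambda_\Gamma}$ (see~\cite{BP12}).
\item[--] Every atom of a computable measure $\mu$ is computable~\cite{Kau91} and $\mu$-random.
\end{itemize}

We also need the Ku\v cera-G\'acs theorem with an upper bound on the coding sequence. We recall the standard proof (compare~\cite{MM04}) in order to exhibit that bound.

\begin{theorem}[Ku\v cera~\cite{Kuc85}, G\'acs~\cite{Gac86}]\label{thm-KG}
For every $B\in\cs$ there is a random $A\leT B\oplus\emptyset'$ that computes $B$ with computably bounded use.
\end{theorem}

\begin{proof}
Let $\K$ be a $\Pi^0_1$ class of random sequences with $\lambda(\K)\geq1/2$. Call $\sigma$ \emph{$n$-good} if $\lambda(\K\cap\cyl\sigma)\geq2^{-n-1-|\sigma|}$. This is a co-c.e.\ property, and the empty string $\sigma_0$ is $0$-good. By averaging, an $n$-good string $\sigma_n$ has at least two $(n+1)$-good extensions by $n+2$ bits. Let $\sigma_{n+1}$ be the leftmost of them if $B(n)=0$ and the rightmost otherwise. Then $A=\bigcup_n\sigma_n$ is in $\K$ and $A\leT B\oplus\emptyset'$. To find $B(n)$ from $\sigma_{n+1}$, wait until all candidates on one side of $\sigma_{n+1}$ turn out not to be $(n+1)$-good.
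\end{proof}

\subsection{Cantor-Bendixson rank}

For closed $\P\subseteq\cs$, let $D(\P)$ be the set of limit points of $\P$, and let $D^\gamma(\P)$ be the $\gamma$-th iterate, with intersections taken at limit ordinals. The operator $D^\gamma$ is monotone, commutes with finite unions and with restriction to relatively clopen sets, and satisfies $D^\gamma(D(\P))=D^{1+\gamma}(\P)$. Some $D^\gamma(\P)$ is empty if and only if $\P$ is countable.

For $X\in\P$ we put $\rk_\P(X)=\gamma$ if $X\in D^\gamma(\P)\setminus D^{\gamma+1}(\P)$, and $\rk_\P(X)=\infty$ if there is no such $\gamma$. If $\rk_\P(X)=\gamma$, then $D^\gamma(\P\cap\cyl\sigma)=\{X\}$ for some $\sigma\prec X$. Let $\rk^Y(X)$ be the least value of $\rk_\P(X)$ over all $\Pi^0_1(Y)$ classes $\P$ containing $X$, so that $\rk=\rk^\emptyset$ and $\rk'=\rk^{\emptyset'}$. Clearly $\rk'(X)\leq\rk(X)$. Isolated points of $\Pi^0_1(Y)$ classes are $Y$-computable, so $\rk^Y(X)=0$ if and only if $X\leT Y$. A $\Pi^0_1$ class $\P$ is \emph{rank-faithful} if $\rk_\P(X)=\rk(X)$ for all $X\in\P$.

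The next lemma is standard.

\begin{lemma}\label{lem-maps}
Let $\P$ be closed and let $f\colon\P\to\cs$ be continuous.
\begin{itemize}
\item[(a)] $D^\gamma(f(\P))\subseteq f(D^\gamma(\P))$ for all $\gamma$.
\item[(b)] If $f$ is finite-to-one, then $\rk_\P(X)\leq\rk_{f(\P)}(f(X))$ for all $X\in\P$.
\end{itemize}
Moreover, $\rk^Y(\Gamma(X))\leq\rk^Y(X)$ for every total Turing functional $\Gamma$ and all $X,Y$.
\end{lemma}

\begin{proof}
We prove (a) by induction. If $Z$ is a limit of distinct points of $D^\gamma(f(\P))$, then preimages of these points in $D^\gamma(\P)$ accumulate at a preimage of $Z$. At limit ordinals, use the compactness of $f^{-1}(Z)$. For (b), an induction gives $f(D^\gamma(\P))\subseteq D^\gamma(f(\P))$, because if distinct points $X_n$ converge to $X$, then $f(X_n)\neq f(X)$ for almost all $n$. Finally, if $\rk^Y(X)=\gamma$, apply (a) to a $\Pi^0_1(Y)$ class $\P\ni X$ with $D^{\gamma+1}(\P)=\emptyset$.
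\end{proof}

\subsection{Computable ordinals}\label{subsec-ordinals}

Given a computable ordinal $\beta$, we fix a notation for $\beta+1$ in Kleene's $\mathcal O$ and identify smaller ordinals with their notations below it. For a limit $\delta$, let $\delta[0]<\delta[1]<\dotsb$ be the cofinal sequence given by the notation. For $\delta=\xi+1$, let $\delta[m]=\xi$ for all $m$. Define
\[
H_0=\emptyset',\qquad H_{\gamma+1}=H_\gamma'',\qquad H_\delta=\bigoplus_{m\in\omega}H_{\delta[m]}\quad\text{for limit }\delta .
\]
Then $H_\gamma\leT H_\delta$ uniformly for $\gamma\leq\delta$. A \emph{$\gamma$-condition} is a $\Pi^0_1(H_\gamma)$ sentence, presented by $\gamma$ together with an index.

\begin{lemma}\label{lem-conditions}
The following hold uniformly.
\begin{itemize}
\item[(a)] If $\calS$ is a $\Pi^0_1(\emptyset')$ class, then ``$D^\gamma(\calS)$ meets $\cyl\tau$'' is a $\gamma$-condition.
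\item[(b)] For $\gamma>0$, every $\gamma$-condition is equivalent to a sentence $\forall k\,\exists u\,\chi_{k,u}$, where $\chi_{k,u}$ is a $\gamma_k$-condition with $\gamma_k<\gamma$, and where for each $k$ at most one $\chi_{k,u}$ is true.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use effective transfinite recursion. For $\gamma=0$ and for limit $\gamma$ the claim follows by compactness. Next, $D^{\gamma+1}(\calS)$ meets $\cyl\tau$ if and only if, for every $n$, there are $n$ pairwise incomparable $\sigma\succeq\tau$ such that $D^\gamma(\calS)$ meets $\cyl\sigma$. This is $\Pi^0_2(H_\gamma')$, and hence $\Pi^0_1(H_{\gamma+1})$.

(b) If $\gamma=\xi+1$, write the condition as $\forall k\,\exists v\,\forall w\,M(k,v,w)$ with $M\leT H_\xi$, and put $\gamma_k=\xi$. Let $\chi_{k,u}$ say that $u$ codes a tuple $(v,w_0,\dotsc,w_{v-1})$ such that $\forall w\,M(k,v,w)$ holds and each $w_i$ is the least $w$ with $\neg M(k,i,w)$. If $\gamma$ is a limit, the condition says that a certain computation with oracle $H_\gamma$ diverges. Let $\chi_{k,0}$ say that it does not halt within $k$ steps while consulting only the first $k$ columns of $H_\gamma$. This can be decided from $H_{\gamma_k}$, where $\gamma_k=\gamma[k]$. Let $\chi_{k,u}$ be false for $u>0$.
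\end{proof}

\section{Special cases of Theorems \ref{thm-main} and \ref{thm-proper}}\label{sec-special}

\subsection{The case of least rank}

We first show that any sequence of random degree can be replaced by a proper one without increasing its rank. This gives the implication (c)$\Rightarrow$(b) of Theorem~\ref{thm-proper} when $\alpha$ is the least rank occurring in $\mathbf r$.

The natural approach is to take a random $A\eqT B$ and record which axioms of a reduction of $B$ to $A$ apply to $A$. If infinitely many axioms have the same output, this may create new limit points. We therefore keep only finitely many axioms for each output. For incomplete $A$, this rests on an argument of the kind used by Franklin and Ng~\cite{FN11} to characterize the incomplete random sequences.

\begin{theorem}\label{thm-transfer}
Let $B$ have random degree. There are a random $A$ and a total Turing functional $\Gamma$ such that $R=\Gamma(A)$ satisfies $R\eqT B$ and $\rk^Y(R)\leq\rk^Y(B)$ for every oracle $Y$.
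\end{theorem}

\begin{proof}
Choose a random $A\eqT B$ and a Turing functional $\Phi$ with $\Phi(A)=B$. If $\emptyset'\leT B$, use Theorem~\ref{thm-KG} to choose them so that the use of $\Phi$ is computably bounded on all oracles. Let $\U_\tau$ be the effectively open set of oracles on which the output of $\Phi$ extends $\tau$, and let $(\U_{\tau,s})_{s\in\omega}$ be a uniformly computable increasing sequence of clopen sets with union $\U_\tau$.

Fix also a computable monotone map $\psi$ on strings with $\bigcup_m\psi(B\uh m)=A$. By slowing it down we may assume that it fixes the empty string and that $|\psi(\tau i)|\leq|\psi(\tau)|+1$ for $i\in\{0,1\}$. Let $M_n$ be the set of minimal strings $\tau$ with $|\psi(\tau)|=n$, and let $M=\bigcup_nM_n$. The sets $M_n$ are disjoint, prefix-free, and uniformly computable. Each $M_n$ contains exactly one initial segment $b_n$ of $B$, and the sequence $(b_n)_{n\in\omega}$ is $B$-computable.

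\claim1 There are uniformly c.e.\ finite sets of strings $W_\tau$, for $\tau\in M$, such that $\cyl{W_\tau}\subseteq\U_\tau$ for all $\tau\in M$ and $A\in\cyl{W_{b_n}}$ for infinitely many $n$.

\claimproof If $\emptyset'\leT B$, then $\U_\tau$ is generated by a uniformly c.e.\ set of strings of a single length. Let $W_\tau$ be this set.

Suppose now that $\emptyset'\not\leT B$. For $\tau\in M_n$ we enumerate $W_\tau$ in stages. If at stage $s$ the part of $\U_{\tau,s}$ not yet covered by $W_\tau$ has measure greater than $2^{-n-|\tau|}$, we add to $W_\tau$ a finite set of strings generating $\U_{\tau,s}$. This happens only finitely often, so $W_\tau$ is finite. Let $W_{\tau,s}$ be the part enumerated by the end of stage $s$.

If $n$ enters $\emptyset'$ at stage $s$, put
\[
\G_n=\bigcup_{\tau\in M_n}\bigl(\U_{\tau,s}\setminus\cyl{W_{\tau,s}}\bigr),
\]
and put $\G_n=\emptyset$ if $n\notin\emptyset'$. These sets are uniformly effectively open, and
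\[
\lambda(\G_n)\leq\sum_{\tau\in M_n}2^{-n-|\tau|}\leq2^{-n}.
\]
Hence $A\notin\G_n$ for almost all $n$.

Let $t(n)$ be the least $s$ with $A\in\U_{b_n,s}$, so that $t\leT B$. If $A\notin\cyl{W_{b_n}}$ and $n$ enters $\emptyset'$ at a stage $s\geq t(n)$, then $A\in\G_n$. So if the Claim failed, almost every $n\in\emptyset'$ would enter $\emptyset'$ before stage $t(n)$. Then $\emptyset'\leT B$, a contradiction.\claimqed

List the infinitely many pairs $(\sigma,\tau)$ with $\tau\in M$ and $\sigma\in W_\tau$ effectively and without repetition, as $(\sigma_k,\tau_k)_{k\in\omega}$. Let $\Gamma$ be the trace functional of $(\sigma_k)_{k\in\omega}$, and let $R=\Gamma(A)$.

\claim2 $R\eqT B$.

\claimproof We have $R\leT A\leT B$. If $R(k)=1$, then $A\in\U_{\tau_k}$, and so $\tau_k\prec B$. By Claim~1, the strings $\tau_k$ with $R(k)=1$ have unbounded length. Thus $B\leT R$.\claimqed

Let $\P$ be any $\Pi^0_1(Y)$ class containing $B$. Let $\widehat\P$ consist of all $Z\oplus V$ such that $Z\in\P$ and, for all $k$ and $m$,
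\begin{itemize}
\item[(1)] if $V(k)=1$, then $\tau_k\prec Z$; and
\item[(2)] if $|\psi(Z\uh m)|\geq|\sigma_k|$, then $V(k)=1$ if and only if $\sigma_k\preceq\psi(Z\uh m)$.
\end{itemize}
This is a $\Pi^0_1(Y)$ class, and it contains $B\oplus R$.

\claim3 The map $Z\oplus V\mapsto Z$ is finite-to-one on $\widehat\P$.

\claimproof Fix $Z$. If the lengths $|\psi(Z\uh m)|$ are unbounded, then (2) determines $V$. Otherwise $Z$ has only finitely many initial segments in $M$. As each $W_\tau$ is finite, only finitely many $k$ then satisfy $\tau_k\prec Z$, and (1) leaves finitely many possibilities for $V$.\claimqed

By Lemma~\ref{lem-maps},
\[
\rk^Y(R)\leq\rk^Y(B\oplus R)\leq\rk_{\widehat\P}(B\oplus R)\leq\rk_\P(B).
\]
Since $\P$ was arbitrary, $\rk^Y(R)\leq\rk^Y(B)$.
\end{proof}

\subsection{The case of a robust class}

Call a closed set $\calS$ \emph{robust} if
\[
D^\gamma(\calS\cap\Q)=D^\gamma(\calS)\cap\Q
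\]
for every $\gamma$ and every $\Pi^0_1$ class $\Q$. In other words, intersecting $\calS$ with a $\Pi^0_1$ class does not lower the rank of any point that remains. Finite unions of robust sets are robust.

We next obtain condition (a) of Theorem~\ref{thm-main} for degrees that meet a suitable robust class. The functional is a variant of the tally functionals of~\cite{BP12,Por15,HP19}, applied to a whole class at once.

\begin{theorem}\label{thm-tally}
Let $\calS$ be a non-empty, countable, robust $\Pi^0_1(\emptyset')$ class of random sequences. There is a total Turing functional $\Delta$ such that
\begin{itemize}
\item[(a)] $\Delta(X)\eqT X$ and $\rk(\Delta(X))=1+\rk_\calS(X)$ for all $X\in\calS$; and
\item[(b)] the support $\P$ of $\mu=\lambda_\Delta$ is countable, rank-faithful, and equal to $\MLR_\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\calS$ be the set of paths through a $\Delta^0_2$ tree $T^*$ with computable approximation $(T^*_s)_{s\in\omega}$, and put
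\[
T=\{\sigma\colon(\exists s\geq|\sigma|)(\forall\tau\preceq\sigma)\;\tau\in T^*_s\}.
\]
Then $T$ is a c.e.\ tree containing $T^*$, and a string outside $T^*$ has only finitely many extensions in $T$. So $\calS$ is also the set of paths through $T$. Let $\Delta$ be the trace functional of a computable enumeration of $T$, so that $\P=\Delta(\cs)$.

For $X\in\calS$, the sequence $\Delta(X)$ lists all initial segments of $X$. Hence $\Delta(X)\eqT X$, and $\Delta$ maps $\calS$ homeomorphically onto $\Delta(\calS)$.

\claim1 If $X\notin\calS$, then $\Delta(X)$ is isolated in $\P$.

\claimproof Let $\sigma$ be the longest initial segment of $X$ in $T$. Finitely many bits of $\Delta(X)$ record that $X$ extends $\sigma$ and extends no member of $T\cap\{\sigma0,\sigma1\}$. If $\Delta(Z)$ agrees with $\Delta(X)$ on these bits, then $\sigma$ is also the longest initial segment of $Z$ in $T$, and so $\Delta(Z)=\Delta(X)$.\claimqed

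\claim2 If $X\in\calS$ and $\gamma=\rk_\calS(X)$, then $\rk(\Delta(X))=\rk_\P(\Delta(X))=1+\gamma$.

\claimproof By Claim~1 we have $D(\P)\subseteq\Delta(\calS)$, so $\rk_\P(\Delta(X))\leq1+\gamma$. Now let $\Q$ be any $\Pi^0_1$ class containing $\Delta(X)$, and let $\calS_0=\calS\cap\Delta^{-1}(\Q)$. By robustness, $X\in D^\gamma(\calS_0)$. The members of $\Delta(\calS_0)$ are non-computable members of $\Q$, so $\Delta(\calS_0)\subseteq D(\Q)$. Therefore
\[
\Delta(X)\in D^\gamma(\Delta(\calS_0))\subseteq D^{1+\gamma}(\Q),
\]
which gives $\rk(\Delta(X))\geq1+\gamma$.\claimqed

So $\P$ consists of $\Delta(\calS)$ and of isolated points, and it is countable and rank-faithful. Its isolated points are atoms of $\mu$, and its other points are images of random sequences. Hence $\P=\MLR_\mu$.
\end{proof}

Robust sets can be produced by the forcing of the low basis theorem of Jockusch and Soare~\cite{JS72}. They are robust for the same reason that thin classes are rank-faithful~\cite{CDJS93}.

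\begin{lemma}\label{lem-embed}
Uniformly in an index of a non-empty $\Pi^0_1$ class $\F$ without computable members, there is a $\emptyset'$-computable injection $j\colon\cs\to\F$ such that $\emptyset'$ can decide from $e$ and $Z\uh e$ whether $j(Z)\in\Q_e$. For every closed $\C$, the set $j(\C)$ is robust and homeomorphic to $\C$.
\end{lemma}

\begin{proof}
Using $\emptyset'$, we define non-empty $\Pi^0_1$ classes $\F_\nu$ for all strings $\nu$, starting with $\F$ for the empty string. Given $\F_\nu$ with $|\nu|=e$, let $\F^*_\nu=\F_\nu\cap\Q_e$ if this is non-empty, and $\F^*_\nu=\F_\nu$ otherwise. As $\F^*_\nu$ has no isolated points, we can find incomparable strings $\sigma_0,\sigma_1$ of length greater than $e$ such that both classes $\F_{\nu i}=\F^*_\nu\cap\cyl{\sigma_i}$ are non-empty.

Let $j(Z)$ be the unique member of $\bigcap_n\F_{Z\uh n}$. Then $j$ is a continuous injection, and $j(Z)\in\Q_e$ if and only if $\F_{Z\uh e}\cap\Q_e\neq\emptyset$. In particular $j(\C)\cap\Q_e$ is relatively clopen in $j(\C)$, which implies robustness.
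\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-proper}}\label{sec-proof}

Three steps connect the two special cases. We convert the proper sequence of Theorem~\ref{thm-transfer} into a random sequence without increasing $\rk'$. We then build classes whose ranks are governed by given conditions. Finally we use copies of these classes to place the random sequence in a robust class, with exactly the rank that we want.

\subsection{Returning to the Lebesgue measure}

We use the monotone functional familiar from the proof of the Levin-Kautz theorem. Its fibres are intervals, and $\emptyset'$ can remove their interiors.

\begin{lemma}\label{lem-lebesgue}
If $B$ has random degree, then there is a random $A\eqT B$ such that $\rk'(A)\leq\rk'(B)$.
\end{lemma}

\begin{proof}
Take $\Gamma$ and $R$ from Theorem~\ref{thm-transfer}, and let $\mu=\lambda_\Gamma$. The numbers $\mu(\cyl\tau)$ are dyadic rationals that can be computed exactly. For each $n$, partition the lexicographically ordered space $\cs$ into consecutive, possibly empty, clopen intervals $\I_\tau$ with $\lambda(\I_\tau)=\mu(\cyl\tau)$, where $\tau$ runs through the strings of length $n$ in lexicographic order. Then $\I_\tau=\I_{\tau0}\cup\I_{\tau1}$. So there is a total Turing functional $\Lambda$ with $\Lambda^{-1}(\cyl\tau)=\I_\tau$ for all $\tau$, and $\lambda_\Lambda=\mu$. As $R\in\MLR_\mu$, there is a random $A$ with $\Lambda(A)=R$.

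Every non-empty fibre of $\Lambda$ is a closed interval. Any point of it other than its endpoints lies in a cylinder contained in the fibre. Since $R$ is non-computable, it is not an atom of $\mu$, and so its fibre contains no cylinder. This fibre is therefore a $\Pi^0_1(R)$ class with at most two members. Hence $A\eqT R\eqT B$.

Let $\P$ be a $\Pi^0_1(\emptyset')$ class containing $R$, and put
\[
\calS=\Lambda^{-1}(\P)\setminus\bigcup\{\cyl\sigma\colon\Lambda\text{ is constant on }\cyl\sigma\}.
\]
That $\Lambda$ is constant on $\cyl\sigma$ is a $\Pi^0_1$ property of $\sigma$. So $\calS$ is a $\Pi^0_1(\emptyset')$ class. It contains $A$, and it contains at most the two endpoints of each fibre. By Lemma~\ref{lem-maps}(b), $\rk_\calS(A)\leq\rk_\P(R)$. It follows that $\rk'(A)\leq\rk'(R)\leq\rk'(B)$.
\end{proof}

\subsection{Classes of prescribed rank}

The next lemma is a variant of the constructions by which Lempp~\cite{Lem87} and Westrick~\cite{Wes14} code hyperarithmetical information into ranks. In particular, the idea of letting the witnesses at higher levels determine how much is checked at lower levels is adapted from~\cite{Wes14}.

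\begin{lemma}\label{lem-height}
From an ordinal $\delta\leq\beta$ and a finite set $\Sigma$ of conditions one can compute an index of a $\Pi^0_1(\emptyset')$ class $\C=\C(\delta,\Sigma)$ such that
\begin{itemize}
\item[(a)] $D^{\delta+1}(\C)=\emptyset$;
\item[(b)] if all conditions in $\Sigma$ are true, then $D^\delta(\C)\neq\emptyset$; and
\item[(c)] if $\Sigma$ contains a false $\gamma$-condition, then $D^\gamma(\C)=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
We use effective transfinite recursion on $\delta$, simultaneously for all $\Sigma$. If $\Sigma$ contains a false $0$-condition, which is a $\Sigma^0_1(\emptyset')$ event, we make $\C$ empty, and (a)--(c) hold. We describe $\C$ in the remaining case. For $\delta=0$ let $\C=\{0^\omega\}$.

Let $\delta>0$. Apply Lemma~\ref{lem-conditions}(b) to every $\gamma$-condition in $\Sigma$ with $\gamma>0$. Merge the results, padding with trivial entries if necessary, into one computable list of ordinals $\gamma_k$ and $\gamma_k$-conditions $\chi_{k,u}$, for $k,u\in\omega$. Call $u$ a \emph{witness} for $k$ if $\chi_{k,u}$ is true. Then
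\begin{itemize}
\item[--] every $k$ has at most one witness;
\item[--] if all conditions in $\Sigma$ are true, then every $k$ has a witness; and
\item[--] if $\Sigma$ contains a false $\gamma$-condition with $\gamma>0$, then some $k$ with $\gamma_k<\gamma$ has no witness.
\end{itemize}
Let $k\lhd l$ mean that $(\gamma_k,k)$ lexicographically precedes $(\gamma_l,l)$. This is a computable well-ordering of $\omega$.

Given natural numbers $m_0<\dots<m_r$, let $k_0$ be the $\lhd$-greatest $k<m_0$. For $i>0$, let $k_i$ be the $\lhd$-greatest $k<m_i$ with $k\lhd k_{i-1}$. Call $(m_0,\dotsc,m_r)$ a \emph{run} if $k_0,\dotsc,k_{r-1}$ exist and $k_r$ does not. The \emph{assertions} of the run are the conditions
\[
\chi_{k_i,\;m_{i+1}-m_i-1}\qquad(i<r).
\]
The runs form an infinite computable set, which we list without repetition. If the $n$-th run begins with $m_0$ and has the set of assertions $\Sigma_n$, let $\C_n=\C(\delta[m_0],\Sigma\cup\Sigma_n)$. Put
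\[
\C=\{0^\omega\}\cup\bigcup_{n\in\omega}0^n1\,\C_n .
\]

(a) By induction $D^\delta(\C_n)=\emptyset$ for all $n$, so $D^\delta(\C)\subseteq\{0^\omega\}$.

(b) Start with any $m_0$. As long as $k_i$ exists, let $m_{i+1}=m_i+1+u$, where $u$ is the witness for $k_i$. This process stops, because $\lhd$ is a well-ordering, and it yields a run whose assertions are all true. By induction the corresponding $\C_n$ satisfies $D^{\delta[m_0]}(\C_n)\neq\emptyset$. Hence, for each $\xi<\delta$, infinitely many $D^\xi(\C_n)$ are non-empty, and so $0^\omega\in D^{\xi+1}(\C)$. Thus $0^\omega\in D^\delta(\C)$.

(c) We may assume that $\gamma>0$. By induction $D^\gamma(\C_n)=\emptyset$ for all $n$, so it remains to show that $0^\omega\notin D^\gamma(\C)$. Fix a $k$ that has no witness and satisfies $\gamma_k<\gamma$. Call a run \emph{exceptional} if its $i$-th assertion is true for every $i<r$ with $k_i\unlhd k$.

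\medskip\noindent{\em Claim.} Only finitely many runs are exceptional.

\claimproof Given an exceptional run, let $i\leq r$ be least such that $i=r$ or $k_i\unlhd k$. Then $i=0$ or $k\lhd k_{i-1}$. Suppose that $k<m_i$. Then $k$ is one of the candidates for $k_i$, so $k_i$ exists and $k\unlhd k_i$. It follows that $i<r$ and $k_i=k$. The $i$-th assertion then provides a witness for $k$, which is impossible.

Hence $m_i\leq k$, which leaves finitely many possibilities for $(m_0,\dotsc,m_i)$. For $i\leq l<r$ we have $k_l\unlhd k$, so $m_{l+1}-m_l-1$ is the unique witness for $k_l$. Thus $(m_0,\dotsc,m_i)$ determines the rest of the run.\claimqed

If the $n$-th run is not exceptional, then $\Sigma_n$ contains a false $\xi$-condition for some $\xi\leq\gamma_k$, and so $D^{\gamma_k}(\C_n)=\emptyset$ by induction. By the Claim, $0^\omega\notin D^{\gamma_k+1}(\C)$. Since $\gamma_k+1\leq\gamma$, this proves (c).
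\end{proof}

\subsection{Robust extensions}

We enlarge a class $\calS$ by placing a robust copy of a class $\C_\tau$ inside $\Q_e\cap\cyl\tau$, for every $\tau$ and $e\leq|\tau|$ for which there is room. A $\Pi^0_1$ class that contains a point of $\calS$ must then contain copies arbitrarily close to that point. Lemma~\ref{lem-height} lets us give these copies the right rank near all points of $\calS$ at once.

\begin{theorem}\label{thm-robust}
Let $\beta$ be a computable ordinal and let $A$ be random with $\rk'(A)\leq\beta$. Then $A$ belongs to a countable, robust $\Pi^0_1(\emptyset')$ class $\calS^+$ of random sequences such that $\rk_{\calS^+}(A)=\beta$.
\end{theorem}

\begin{proof}
Let $\eta=\rk'(A)$. Fix a $\Pi^0_1$ class $\K\ni A$ of random sequences and a $\Pi^0_1(\emptyset')$ class $\calS\subseteq\K$ with $D^\eta(\calS)=\{A\}$. We define a target rank $\theta(Z)$ for each $Z\in\calS$. Using Lemma~\ref{lem-conditions}(a), we also define $\gamma$-conditions $\varphi_{\tau,\gamma}$ for all strings $\tau$ and all $\gamma<\beta$.

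\medskip\noindent{\em Case 1:} $\eta=\beta$. Let $\theta(Z)=\rk_\calS(Z)$, and let $\varphi_{\tau,\gamma}$ say that $D^\gamma(\calS)$ meets both $\cyl{\tau0}$ and $\cyl{\tau1}$.

\smallskip\noindent{\em Case 2:} $\eta<\beta$. Let $\theta(A)=\beta$, and let $\theta(Z)=\rk_\calS(Z)+1$ for $Z\neq A$. Let $\varphi_{\tau,\gamma}$ say that $D^{\min(\gamma,\eta)}(\calS)$ meets $\cyl\tau$.

\medskip
In both cases $\theta(A)=\beta$, and $\theta(Z)<\beta$ for $Z\neq A$. If $\beta=0$, then $\calS^+=\{A\}$ is as required, so assume that $\beta>0$. Let $F_0\subseteq F_1\subseteq\dotsb$ be a computable sequence of finite sets of ordinals with $0\in F_0$ and with union $\{\gamma\colon\gamma<\beta\}$. For $\delta\in F_{|\tau|}$ put
\[
\Sigma_{\tau,\delta}=\{\varphi_{\tau,\gamma}\colon\gamma\in F_{|\tau|},\ \gamma\leq\delta\},
\]
and let
\[
\C_\tau=\bigcup_{\delta\in F_{|\tau|}}\bigl(0\,\C(\delta,\Sigma_{\tau,\delta})\cup1\,\C(\delta,\Sigma_{\tau,\delta})\bigr).
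\]
By Lemma~\ref{lem-height}(a), $D^\beta(\C_\tau)=\emptyset$. If $\calS\cap\cyl\tau=\emptyset$, then $\varphi_{\tau,0}$ is false, and so $\C_\tau=\emptyset$.

\claim1 Every $Z\in\calS$ has an initial segment $\sigma$ such that $\theta(Z')<\theta(Z)$ for all $Z'\neq Z$ in $\calS\cap\cyl\sigma$, and such that $D^{\theta(Z)}(\C_\tau)=\emptyset$ for all $\tau\succeq\sigma$.

\claimproof Let $\rho=\rk_\calS(Z)$, and choose $\sigma\prec Z$ with $D^\rho(\calS)\cap\cyl\sigma=\{Z\}$. The first statement follows from the definition of $\theta$. The second has already been noted for $Z=A$. If $Z\neq A$, lengthen $\sigma$ so that $\theta(Z)\in F_{|\sigma|}$, and let $\tau\succeq\sigma$. The condition $\varphi_{\tau,\theta(Z)}$ is false. In Case~1 this is because $D^\rho(\calS)$ has at most one point in $\cyl\tau$. In Case~2 it is because $\theta(Z)=\rho+1\leq\eta$ and $D^{\rho+1}(\calS)$ misses $\cyl\tau$. So $D^{\theta(Z)}(\C(\delta,\Sigma_{\tau,\delta}))$ is empty for all $\delta\in F_{|\tau|}$, by Lemma~\ref{lem-height}(c) if $\delta\geq\theta(Z)$, and by Lemma~\ref{lem-height}(a) if $\delta<\theta(Z)$.\claimqed

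\claim2 If $Z\in\calS$ and $\delta<\theta(Z)$, then $D^\delta(\C_\tau)$ has at least two members for infinitely many $\tau\prec Z$.

\claimproof In Case~1, $Z$ is a limit point of $D^\delta(\calS)$, so $\varphi_{\tau,\delta}$ is true for infinitely many $\tau\prec Z$. In Case~2, it is true for all $\tau\prec Z$. Moreover $\varphi_{\tau,\delta}$ implies $\varphi_{\tau,\gamma}$ for all $\gamma\leq\delta$, and $\delta\in F_{|\tau|}$ for all sufficiently long $\tau$. Now apply Lemma~\ref{lem-height}(b), and recall that $\C_\tau$ contains two disjoint copies of $\C(\delta,\Sigma_{\tau,\delta})$.\claimqed

Whenever $e\leq|\tau|$ and $\K\cap\Q_e\cap\cyl\tau\neq\emptyset$, let $j_{\tau,e}$ be the injection into this class given by Lemma~\ref{lem-embed}. Let $\E_\tau$ be the union of the sets $j_{\tau,e}(\C_\tau)$ over these finitely many $e$. The sets $\E_\tau\subseteq\K\cap\cyl\tau$ are countable, robust, and uniformly $\Pi^0_1(\emptyset')$. Also, $D^\gamma(\E_\tau)$ is empty whenever $D^\gamma(\C_\tau)$ is. Define the countable set
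\[
\calS^+=\calS\cup\bigcup_\tau\E_\tau\subseteq\K .
\]

\claim3 $\calS^+$ is a $\Pi^0_1(\emptyset')$ class.

\claimproof Since $\E_\tau\subseteq\cyl\tau$, and since $\E_\tau$ is empty unless $\calS$ meets $\cyl\tau$, we have
\[
X\in\calS^+\iff\forall m\,\Bigl(\calS\cap\cyl{X\uh m}\neq\emptyset\ \text{ or }\ X\in\bigcup_{|\tau|<m}\E_\tau\Bigr).
\]
The right-hand side is $\Pi^0_1(\emptyset')$.\claimqed

The sets that make up $\calS^+$ may overlap. For $X\in\calS^+$, let $\theta^+(X)$ be the largest of the following ordinals: $\rk_{\E_\tau}(X)$ for each $\tau$ with $X\in\E_\tau$, and $\theta(X)$ if $X\in\calS$. There is a largest one. Indeed, if $X\notin\calS$, then $X$ lies in only finitely many $\E_\tau$; and if $X\in\calS$, then by Claim~1 all but finitely many of the $\tau$ contribute an ordinal less than $\theta(X)$. As all $D^\beta(\E_\tau)$ are empty, $\theta^+(A)=\beta$.

\claim4 $\rk_{\calS^+}(X)\leq\theta^+(X)$ for all $X\in\calS^+$.

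\claimproof It suffices to show that $\theta^+(X')<\theta^+(X)$ for all $X'\neq X$ in $\calS^+$ that are close enough to $X$. For then an induction on $\gamma$ shows that $\theta^+\geq\gamma$ on $D^\gamma(\calS^+)$.

If $X\in\calS$, choose $\sigma\prec X$ as in Claim~1. Otherwise choose $\sigma\prec X$ with $\calS\cap\cyl\sigma=\emptyset$. For $X'\neq X$ in $\calS^+\cap\cyl\sigma$, any contribution to $\theta^+(X')$ from $\calS$, or from an $\E_\tau$ with $\tau\succeq\sigma$, is less than $\theta^+(X)$. The only other contributions come from the finitely many countable closed sets $\E_\tau$ with $\tau\prec\sigma$. If $X\notin\E_\tau$, then some neighbourhood of $X$ misses $\E_\tau$. If $X\in\E_\tau$, then all other points of $\E_\tau$ near $X$ have smaller rank in $\E_\tau$ than $X$ does.\claimqed

\claim5 $\rk_{\calS^+\cap\Q_e}(X)\geq\theta^+(X)$ for all $e$ and all $X\in\calS^+\cap\Q_e$.

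\claimproof If $\theta^+(X)=\rk_{\E_\tau}(X)$ for some $\tau$, this follows from the robustness of $\E_\tau$. Otherwise $X\in\calS$ and $\theta^+(X)=\theta(X)$. Let $\delta<\theta(X)$. For every $\tau\prec X$ with $|\tau|\geq e$, the class $\K\cap\Q_e\cap\cyl\tau$ contains $X$, so $j_{\tau,e}$ is defined and
\[
j_{\tau,e}(\C_\tau)\subseteq\calS^+\cap\Q_e\cap\cyl\tau .
\]
By Claim~2, for infinitely many $\tau\prec X$ the set $D^\delta(\calS^+\cap\Q_e)\cap\cyl\tau$ has a member other than $X$. So $X\in D^{\delta+1}(\calS^+\cap\Q_e)$. As $\delta<\theta(X)$ was arbitrary, the Claim follows.\claimqed

By Claims 4 and 5, $\rk_{\calS^+\cap\Q_e}(X)=\rk_{\calS^+}(X)=\theta^+(X)$ whenever $X\in\calS^+\cap\Q_e$. So $\calS^+$ is robust and $\rk_{\calS^+}(A)=\beta$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(b)$\Rightarrow$(a). By Lemma~\ref{lem-lebesgue} there is a random $A\in\mathbf r$ with $\rk'(A)\leq\beta$. Let $\calS^+$ be given by Theorem~\ref{thm-robust}, and apply Theorem~\ref{thm-tally} to $\calS^+$. Then $R=\Delta(A)$ lies in $\mathbf r$ and has rank $1+\beta=\alpha$. The support of $\mu=\lambda_\Delta$ is a countable, rank-faithful $\Pi^0_1$ class that contains $R$ and equals $\MLR_\mu$.

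(a)$\Rightarrow$(b). As $\alpha>0$, the proper sequence $R$ is non-computable, so $\mathbf r$ is random by the Levin-Kautz theorem. Let $\P$ be the support of $\mu$. The strings that have two incomparable extensions of positive $\mu$-measure form a c.e.\ tree, whose set of paths is $D(\P)$. So $D(\P)$ is a $\Pi^0_1(\emptyset')$ class. By (ii) and (iii) we have $\rk_\P(R)=1+\beta$, and hence $\rk'(R)\leq\rk_{D(\P)}(R)=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-proper}]
The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) follows from the Levin-Kautz theorem. Assume (c), and write $\alpha=1+\beta$. Theorem~\ref{thm-transfer} gives $R=\Gamma(A)\in\mathbf r$ with $A$ random, $\Gamma$ total, and $\rk(R)\leq\alpha$.

If $\alpha$ is infinite or $\rk(R)<\alpha$, then $\rk'(R)\leq\rk(R)\leq\beta$. So the conditions of Theorem~\ref{thm-main} hold, and by the last sentence of that theorem they imply (a). This also proves the statement about infinite $\alpha$.

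If $\rk(R)=\alpha$, choose a computable tree $T$ with countably many paths, one of which is $R$. Let $\Theta$ be the total functional that copies its input for as long as the input stays on $T$, and outputs $0$'s from then on. Then $\Theta\circ\Gamma$ has countable range and maps $A$ to $R$. So $\lambda_{\Theta\circ\Gamma}$ has countable support, and $R$ is random for it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-question}]
Since $\mathbf a\geq\mathbf 0'$, the degree $\mathbf a$ is random by Theorem~\ref{thm-KG}. By the theorem of Cenzer and Remmel, it contains a sequence of rank $\kappa+n+1$. Theorem~\ref{thm-proper} now gives the first statement, and also the second when $\kappa>0$.

Let $\kappa=0$. By Theorem~\ref{thm-main}, the support can be made rank-faithful if and only if $\mathbf a$ contains some $B$ with $\rk'(B)\leq n$. By Lemma~\ref{lem-conditions}(a), such a $B$ is isolated in a $\Pi^0_1(H_n)$ class. So $B\leT H_n=\emptyset^{(2n+1)}$, and $\mathbf a=\mathbf 0^{(2n+1)}$. Conversely, there is a $Z$ with $\rk'(Z)\leq n$ and $Z\oplus\emptyset'\eqT\emptyset^{(2n+1)}$. This is trivial for $n=0$, and for $n>0$ it is the theorem of Cenzer and Remmel relativized to $\emptyset'$. Then $B=Z\oplus\emptyset'$ has degree $\mathbf 0^{(2n+1)}$ and satisfies $\rk'(B)\leq n$.
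\end{proof}

\begin{remark}
For $\alpha=1$, Theorem~\ref{thm-main} shows that the $\Delta^0_2$ hypothesis of H\"olzl and Porter is necessary. For every $\alpha\geq2$, their conclusion holds for all degrees between $\mathbf 0'$ and $\mathbf 0''$, and also for some degrees incomparable with $\mathbf 0'$. To see the latter, take $Z\eqT\emptyset''$ of rank $1$, let $j$ be given by Lemma~\ref{lem-embed} for a class of random sequences, and let $X=j(Z)$. Then $X$ is random, $\rk'(X)\leq1$, and
\[
X'\leT Z\oplus\emptyset'\eqT X\oplus\emptyset'\eqT\emptyset''.
\]
So neither $X\leT\emptyset'$ nor $\emptyset'\leT X$.
\end{remark}

\section{Future work}

For a given degree, Theorems~\ref{thm-main} and~\ref{thm-proper} can differ at only one ordinal, namely the least rank occurring in the degree, and only if that rank is finite. Corollary~\ref{cor-question} shows that they sometimes do differ there. The obstruction is that the derivative of a support is always a $\Pi^0_1(\emptyset')$ class. This obstruction does not apply to $\Pi^0_1$ subclasses of the support, and we do not know the answer to the following question.

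\begin{question}
Suppose that the least rank occurring in a random degree $\mathbf r$ is a finite number $n$. Must there be a computable measure $\mu$ and a rank-faithful $\Pi^0_1$ class $\P\subseteq\MLR_\mu$ that contains a sequence of degree $\mathbf r$ and rank $n$?
\end{question}

\end{document}
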